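\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newcommand\C{\mathbb C}
\newcommand\om{\omega}
\newcommand\vf{\varphi}
\newcommand\fin{\hfill$\blacktriangleright$\medskip}

\title{A short proof of the $L^{\infty}$-estimate for collapsing
complex Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract :} We give a short proof of the uniform estimate
of Eyssidieux-Guedj-Zeriahi and Demailly-Pali for complex Monge-Amp\`ere
equations in collapsing K\"ahler classes. It uses one auxiliary equation,
whose density is weighted by a negative power of a translate of the
solution. The bound then follows from the second derivative test and the
triangle inequality.

\section{Introduction}

Consider compact connected K\"ahler manifolds $(X,\om_X)$ and $(Y,\om_Y)$
of dimensions $n\geq m$, a non degenerate holomorphic map $\pi:X\to Y$,
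and a density $0\leq F\in L^p(X,\om_X^n)$ of positive mass, where
$1<p<\infty$. For $0<t\leq 1$ the form $\om_t:=\pi^*\om_Y+t\om_X$ is
K\"ahler. By results of S.T.~Yau [Y] and S.~Ko\l odziej [K~1], [K~2],
exactly one continuous $\om_t$-plurisubharmonic ($\om_t$-psh) function
$\vf_t$ satisfies
$$
(\om_t+dd^c\vf_t)^n=c_t\,t^{n-m}F\,\om_X^n,\qquad \max_X\vf_t=0,
\leqno(\star)_t
$$
the constant $c_t$ being chosen so that both sides have mass
$V_t:=\int_X\om_t^n$. Multiplying $F$ by a positive constant does not
change this equation, so we assume throughout that $\int_XF\om_X^n=1$.

When $m<n$ the volume $V_t$ tends to $0$ with $t$. This collapsing occurs
along the K\"ahler-Ricci flow, see J.~Song and G.~Tian [ST]. A bound on
$\vf_t$ independent of $t$ was obtained by Ko\l odziej and Tian [KT] under
a hypothesis on $\pi$. The general case is due to P.~Eyssidieux, V.~Guedj
and A.~Zeriahi [EGZ] and to J.-P.~Demailly and N.~Pali [DP], who iterate
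an inequality between capacities of sublevel sets.

Other proofs have appeared since. B.~Guo, D.H.~Phong and F.~Tong [GPT]
combine a family of auxiliary Monge-Amp\`ere equations with De Giorgi's
iteration. Guedj and C.H.~Lu [GL~1] use psh envelopes and a differential
inequality; see also [GL~2] for a reduction of Ko\l odziej's estimate to
Yau's. The simplest proof we know of is the recent one of Guo, Song and
J.~Sturm [GSS], written for one K\"ahler class and valid, as they point
out, for collapsing families. They average in time the heat operator of
the unknown metric, and prove a self-improving inequality for the norm of
this average by solving an auxiliary equation for each test function.

This note gives a more direct proof of the theorem of [EGZ], in the
following explicit form.

\medskip
\noindent{\bf THEOREM.} {\it There is a constant $C$, depending only on
$X$, $\om_X$, $\pi^*\om_Y$ and $p$, such that}
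$$
\Vert\vf_t\Vert_{L^\infty(X)}\leq M:=6\,C\,\Vert F\Vert_p^{1/(2n)}
\qquad\mbox{\it for all } t\in\,]0,1].
$$

If $F$ is not normalized, read $\Vert F\Vert_p/\Vert F\Vert_1$ for
$\Vert F\Vert_p$. (The bound in [EGZ] also involves $\Vert F\Vert_1$,
through $c_1$.)

We choose $T>\Vert\vf_t\Vert_{L^\infty}$ so that the density
$(\vf_t+T)^{-2n}F$ has mass one, solve the equation with this density, and
read off a bound on $T$. No capacity, envelope, iteration, heat kernel or
integration by parts enters the estimate. For smooth positive $F$ we quote
only Yau's theorem and the integrability of $\om_1$-psh functions, both of
which [GPT] and [GSS] also need. The usual approximation, at fixed $t$,
gives the general case.

Several ingredients are borrowed. Comparison with an auxiliary
Monge-Amp\`ere equation by the maximum principle comes from X.X.~Chen and
J.~Cheng [CC] and from [GPT]. The computation behind inequality (3) below
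is a smooth analogue of the key lemma of [GL~1] on concave functions of
the solution. Bounding the solution by moments of psh functions is also an
idea of [GL~1], and Lemma~\ref{main}, with $26$ in place of $6$, is the
estimate of [GSS, Theorem~1.1]. Our contribution is the weight with a
pole, placed by the mass condition, which lets the argument close in one
step.

\section{Proof of the theorem}

\subsection{Preliminary remarks}

For a K\"ahler form $\om$ on $X$ we write $\om_u:=\om+dd^cu$ and
$$
\mathcal H(\om):=\{u\in C^\infty(X,\mathbb R)\ ;\ \om_u>0,\ \max_Xu=0\}.
$$
Yau's theorem [Y] states that every smooth positive volume form of mass
$\int_X\om^n$ equals $\om_u^n$ for some $u\in\mathcal H(\om)$.

\medskip
\noindent{\bf Uniform control of moments.} By [Ti, Proposition~2.1] there
is $\alpha>0$ such that $\int_Xe^{-\alpha u}\om_X^n$ is bounded for
$u\in\mathcal H(\om_1)$. Hence, with $q:=p/(p-1)$,
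$$
C:=\sup\{\Vert u\Vert_{L^{2nq}(\om_X^n)}\ ;\ u\in\mathcal H(\om_1)\}
$$
is finite. This is the constant of the theorem. Since $\om_t\leq\om_1$ we
have $\mathcal H(\om_t)\subset\mathcal H(\om_1)$, and H\"older's
inequality gives
$$
\Vert u\Vert_{L^{2n}(F\om_X^n)}\leq C\,\Vert F\Vert_p^{1/(2n)}
\qquad\mbox{for all } u\in\mathcal H(\om_t),\ t\in\,]0,1].
\leqno(1)
$$

\subsection{Uniform bound for smooth densities}

\begin{lem}\label{main}
Let $\om$ be a K\"ahler form, $\vf\in\mathcal H(\om)$ and
$\mu:=\om_\vf^n/\int_X\om^n$. Let $A>0$ be such that
$\Vert u\Vert_{L^{2n}(\mu)}\leq A$ for all $u\in\mathcal H(\om)$.
Then $\vf\geq-6A$.
\end{lem}

\noindent{\bf Proof of the lemma.} Dividing $\om$ and $\vf$ by $2A$ does
not change the probability measure $\mu$. So we may assume $A=1/2$, and we
must show that $\vf\geq-3$.

The function $T\mapsto\int_X(\vf+T)^{-2n}d\mu$ is continuous for
$T>-\min_X\vf$ and tends to $0$ as $T\to+\infty$. It tends to $+\infty$ as
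$T\searrow-\min_X\vf$, by monotone convergence: in a chart centered at a
minimum point $\vf-\min_X\vf=O(|z|)$, the density of $\mu$ is positive,
and $|z|^{-2n}$ is not integrable near $0\in\C^n$. We can therefore fix
$T>-\min_X\vf\geq0$ such that
$$
g:=\frac1{\vf+T}\qquad\mbox{satisfies}\qquad\int_Xg^{2n}\,d\mu=1 .
$$
By Yau's theorem there is $\psi\in\mathcal H(\om)$ with
$$
\om_\psi^n=g^{2n}\,\om_\vf^n. \leqno(2)
$$

We have $dd^cg=-g^2dd^c\vf+2g^3d\vf\wedge d^c\vf\geq-g^2dd^c\vf$. At a
point $x$ where $g+\psi$ is maximal, it follows that
$$
0\ \geq\ dd^c\psi-g^2dd^c\vf\ =\ \om_\psi-g^2\om_\vf+(g^2-1)\,\om .
$$
If $g(x)>1$ then $0<\om_\psi<g^2\om_\vf$ at $x$, which contradicts (2).
Thus $g(x)+\psi(x)\leq g(x)\leq1$, and so
$$
g\leq1+|\psi|\quad\mbox{on } X. \leqno(3)
$$

We deduce that
$$
g\ \leq\ \frac{1+|\vf|}{T}+|\psi|\quad\mbox{on } X. \leqno(4)
$$
Indeed, where $g\leq1$ we have $Tg=1+|\vf|g\leq1+|\vf|$. Where $g>1$ we
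have $T<1+|\vf|$, and (4) follows from (3).

Taking $L^{2n}(\mu)$-norms in (4) gives $1\leq\frac3{2T}+\frac12$. Hence
$T\leq3$ and $\vf>-T\geq-3$. \fin

If $F$ is smooth and positive, then $\vf_t\in\mathcal H(\om_t)$ by Yau's
theorem, and $(\star)_t$ reads $(\om_t+dd^c\vf_t)^n/V_t=F\om_X^n$. By (1)
the lemma applies with $A=C\Vert F\Vert_p^{1/(2n)}$ for every $t$. This
proves the theorem for such $F$.

\subsection{Passage to $L^p$ densities}

This step is standard. It uses three qualitative facts about bounded
$\om$-psh functions $u,v$, for a fixed K\"ahler form $\om$.
\begin{itemize}
\item[(a)] If $\om_u^n$ and $\om_v^n$ both dominate a positive measure,
so does $\om_{\max(u,v)}^n$ ([BT~1], [BT~2]).
\item[(b)] The measure $\om_u^n$ has mass $\int_X\om^n$, and it is weakly
continuous along uniformly bounded sequences which decrease, or increase
almost everywhere, to an $\om$-psh function ([BT~2]).
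\item[(c)] If $\om_u^n=\om_v^n$, then $u-v$ is constant ([B]).
\end{itemize}

Fix $t$ and write $\om=\om_t$. Choose smooth densities $F_j>0$ of mass one
which converge to $F$ in $L^p$ and almost everywhere, and let
$u_j\in\mathcal H(\om)$ solve $\om_{u_j}^n=V_tF_j\om_X^n$. By the smooth
case, $-6C\Vert F_j\Vert_p^{1/(2n)}\leq u_j\leq0$. The upper
semicontinuous regularizations $v_j:=(\sup_{k\geq j}u_k)^*$ therefore
decrease to an $\om$-psh function $v$ with $-M\leq v\leq0$.

Let $i\leq j\leq k$. By (a), the Monge-Amp\`ere measure of
$\max(u_j,\dots,u_k)$ dominates $V_t\,(\inf_{l\geq i}F_l)\,\om_X^n$. Let
$k\to\infty$ and then $j\to\infty$, using (b), and finally let
$i\to\infty$. We get $\om_v^n\geq V_tF\om_X^n$, and equality holds because
both sides have mass $V_t$. By (c), $\vf_t=v-\max_Xv$. Hence
$-M\leq\vf_t\leq0$, and the theorem is proved. \fin

\end{document}
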